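\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[letterpaper,margin=2cm,includeheadfoot]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\kk{\mathfrak k}
\def\lf{\mathfrak l}
\def\p{\mathfrak p}
\def\s{\mathfrak s}
\def\tf{\mathfrak t}
\def\z{\mathfrak z}
\def\cf{\mathfrak c}
\def\ef{\mathfrak e}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\osp{\mathfrak{osp}}
\def\I{\mathcal I}
\def\N{\mathcal N}
\def\X{\mathcal X}
\def\cH{\mathcal H}
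\def\eps{\varepsilon}
\def\gr{\operatorname{gr}}
\def\rk{\operatorname{rk}}
\def\ds{\operatorname{ds}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{Derived restriction theorems for symmetric superspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\kk\oplus\p$ be a symmetric superpair of Kac--Moody type. The invariant polynomials on $\p$ form the degree zero part of the cohomology algebra $H^\bullet(\kk,\kk_{\bar0};P(\p))$. We prove a restriction theorem for this whole algebra: it lies in even degrees and is glued from the invariants of the Duflo--Serganova reductions of the pair. No Iwasawa decomposition is assumed. For the adjoint representation the cohomology is the associated graded algebra of $P(\h)^W$, for an explicit filtration that starts with the supersymmetric polynomials. As an application we compute the Hochschild cohomology of $U(\g)$ in all degrees and settle the rigidity problem of Scheunert and Zhang. In particular $U(\osp(2m|2n))$, $m\ge2$, and $U(F_4)$ have infinitely many independent formal deformations.
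\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Chevalley restriction theorem for symmetric superspaces in all cohomological degrees. Let $\g$ be one of the complex Lie superalgebras
\begin{equation}\label{list}
\gl(m|n),\quad \fsl(m|n)\ (m\ne n),\quad \osp(m|2n),\quad D(2,1,a),\quad F_4,\quad G_3 .
\end{equation}
Let $\theta$ be an involution of $\g$ preserving a nondegenerate even invariant form, with eigenspaces $\kk$ and $\p$. We also allow the diagonal pair $(\g\times\g,\g)$, for which $\p$ is the adjoint module. Let $K$ be the corresponding connected supergroup with Lie superalgebra $\kk$. Taking $K$-invariants is rarely an exact functor, so the algebra $P(\p)^\kk$ of invariant polynomials is only the bottom degree of
\[
H^\bullet(K,P(\p))=H^\bullet(\kk,\kk_{\bar0};P(\p)).
\]
For Iwasawa involutions the bottom degree is described by Reif, Sahi and Serganova in \cite{RSS}.

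In Theorem A we determine all the higher degrees, for every $\theta$, in terms of the ordinary invariants of smaller symmetric pairs. In Theorem B we give a closed form of the answer for the diagonal pair. For a Lie superalgebra, $P(\g)^\g$ is usually a proper subalgebra of $P(\h)^W$. We show that the higher cohomology accounts exactly for the missing polynomials. In Theorems C and D we deduce the Hochschild cohomology of the enveloping algebra $U(\g)$ and decide when $U(\g)$ can be deformed.

To state the results we need some notation. Let $W$ be the Weyl group of $\kk_{\bar0}$. An \emph{iso-set} of rank $k\ge0$ is a set $S=\{\pm\beta_1,\dots,\pm\beta_k\}$, where the $\beta_i$ are linearly independent, mutually orthogonal, isotropic roots of $\kk$. Its stabilizer in $W$ is denoted by $W_S$. Its root spaces generate a subalgebra $\s_S\cong\fsl(1|1)^k$, whose center we call $\z_S$. The Duflo--Serganova reduction along $S$ is a smaller symmetric pair $\g_S=\kk_S\oplus\p_S$, listed in the appendix. For $S\subset S'$ there is a restriction map $\ds:P(\p_S)^{\kk_S}\to P(\p_{S'})^{\kk_{S'}}$. Let $J_S$ be the common kernel of these maps over all $S'\supsetneq S$.

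Let $\I(P(\p))$ be the algebra of families $(f_S)$, indexed by all iso-sets, such that
\begin{equation}\label{families}
f_S\in P(\z_S)\otimes P(\p_S)^{\kk_S},\qquad f_{wS}=wf_S\ \ (w\in W),\qquad f_{S'}|_{\z_S}=\ds(f_S)\ \ (S\subset S').
\end{equation}
Linear functions on $\z_S$ are given cohomological degree $2$.

\begin{thmA}
Restriction of cocycles defines an isomorphism of bigraded algebras
\[
\rho:H^\bullet(K,P(\p))\longrightarrow\I(P(\p)).
\]
In particular the odd cohomology vanishes. As a module over $H^\bullet(K,\C)$,
\[
H^\bullet(K,P(\p))\cong\bigoplus_S\big(P(\z_S)\otimes J_S\big)^{W_S},
\]
where $S$ runs over representatives of the $W$-orbits of iso-sets.
\end{thmA}

There is a parallel statement for invariant differential operators (Proposition \ref{operators}).

Now take the diagonal pair, and let $\h$ be a Cartan subalgebra of $\g$. Write $S^\perp\subset\h$ for the common kernel of the roots in $S$. Define $F_p\subset P(\h)^W$ to consist of those $f$ for which
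\begin{equation}\label{filtration}
z\mapsto f(h+z),\ z\in\z_S,\quad\text{has degree at most $p$, for all iso-sets $S$ and all $h\in S^\perp$.}
\end{equation}
Thus $F_{-1}=0$, and $F_0$ is the algebra of supersymmetric polynomials.

\begin{thmB}
There is an isomorphism of algebras $H^\bullet(\g,\g_{\bar0};P(\g))\cong\gr_FP(\h)^W$. It identifies $H^{2p}(\g,\g_{\bar0};P^q(\g))$ with the part of $F_p/F_{p-1}$ of degree $p+q$.
\end{thmB}

The iso-sets of $\g$ of a given rank $k$ are conjugate. We choose one and use the subscript $k$ for it. Let $\h_k=S^\perp/\z_S$ be the Cartan subalgebra of $\g_k$, and let $\pi_k\in P(\h_k)$ be the product of the positive isotropic roots of $\g_k$. The group $W_k$ acts on $\z_k$ through a reflection group $\Gamma_k$. Let $\cH_k$ be the coinvariant algebra of $\Gamma_k$, with linear functions in degree $2$. Remove the degrees of $\Gamma_k$ from the list of degrees of $W$ on $\h$, and let $\Lambda_k$ be the exterior algebra with one generator of degree $2\nu-1$ for each remaining degree $\nu$. These data are tabulated in the appendix.

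\begin{thmC}
For $\g$ in \eqref{list} there is an isomorphism of graded vector spaces
\[
HH^\bullet(U(\g))=H^\bullet(\g,U(\g))\cong\bigoplus_k\Lambda_k\otimes\big(\cH_k\otimes\pi_kP(\h_k)\big)^{W_k},
\]
where $k$ runs from $0$ to the defect of $\g$, and $P(\h_k)$ lies in cohomological degree zero.
\end{thmC}

\begin{thmD}
If $\g$ is $\fsl(m|n)$ with $m\neq n$, $\osp(2m+1|2n)$, $\osp(2|2n)$ or $G_3$, then $HH^2(U(\g))=0$, so $U(\g)$ is rigid. If $\g$ is $\osp(2m|2n)$ with $m\ge2$, $D(2,1,a)$ or $F_4$, then $HH^2(U(\g))$ is infinite-dimensional, and each of its elements is the first order term of a formal deformation of the superalgebra $U(\g)$.
\end{thmD}

In cohomological degree zero the restriction theorem is due to Sergeev \cite{Se} in the diagonal case, and to \cite{AHZ,RSS} for Iwasawa involutions. The corresponding Harish-Chandra isomorphism is proved in \cite{Al,RSSS}. Theorem A takes the degree zero invariants as its input, while Theorem B contains Sergeev's theorem as the case $p=0$. With trivial coefficients, Theorems A and C reduce to the computations of Boe, Kujawa and Nakano \cite{BKN} and of Fuks--Leites and Gruson \cite{FL,Gr}.

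Scheunert and Zhang \cite{SZ1,SZ2} asked for which basic classical Lie superalgebras $H^2(\g,U(\g))$ vanishes, and proved vanishing for $\osp(1|2n)$ and $\fsl(m|1)$. Su and Zhang \cite{SuZ} proved it for $\fsl(m|n)$ and $\osp(2|2n)$. As far as we know, the other cases of Theorem D were open.

The main outside ingredient is the splitting theorem of Serganova, Sherman and Vaintrob \cite{SS,SV}, which we combine with Luna's slice theorem. The analogy with finite groups developed in \cite{BKN,SS} guides the argument. Our class of modules imitates the $p$-permutation modules of \cite{Br}, and \eqref{families} imitates Quillen's inverse limit \cite{Qu}. The spectral sequence behind Theorem B is a super version of that of Bott \cite{Bo}; see also \cite{To}.

Here is the plan. Section 2 introduces a class of modules containing $P(\p)$. In Sections 3 and 4 we construct $\rho$ for these modules, locate its image and prove injectivity. Surjectivity, and with it Theorem A, is proved in Section 5. Theorem B is proved in Section 6, and Theorems C and D in Section 7. The appendix contains the tables.

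\section{Iso-sets and trivial source modules}

In Sections 2--5, $K$ is a connected complex algebraic supergroup with reductive even part $K_0$. We assume that $\kk$ is a direct sum of a reductive Lie algebra and of superalgebras from \eqref{list}. All $K$-modules are rational. We fix a maximal torus $T\subset K_0$, with Lie algebra $\tf$.

\subsection{Iso-sets}
For an iso-set $S$ let $\kk^S$ be the centralizer of $\z_S$ in $\kk$. Its roots are the roots orthogonal to $S$. Let $K^S$ be the corresponding connected subgroup and $W^S\subset W_S$ its Weyl group. We use the following standard facts, which are read off from the root systems (compare \cite{GHSS} and \cite[Sec.~3]{SS}).
\begin{itemize}
\item[(R1)] The only roots in the span of $S$ are the elements of $S$. If a root $\gamma\notin S$ is orthogonal to $S$, then $[\kk_\gamma,\s_S]=0$.
\item[(R2)] The group $K^S$ again satisfies our assumptions on $K$.
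\item[(R3)] The maximal iso-sets containing $S$ are conjugate under $W^S$.
\end{itemize}
Fix a maximal iso-set $\Sigma=\{\pm\beta_1,\dots,\pm\beta_r\}$. Subsets of $\Sigma$ are always understood to be iso-sets, and we write $i\in S$ for $\beta_i\in S$. By (R3) every iso-set is conjugate to a subset of $\Sigma$, and
\begin{equation}\label{fusion}
S\subset\Sigma,\ wS\subset\Sigma\quad\Longrightarrow\quad w\in W_\Sigma W^S.
\end{equation}

Choose root vectors $e_i^\pm\in\kk_{\pm\beta_i}$ and put $h_i=[e_i^+,e_i^-]$ and $x_i=e_i^++e_i^-$. Let $\ef_S$ be the span of the $x_i$ with $i\in S$. Let $L\subset K$ be the subgroup with even part $T$ and Lie superalgebra $\lf=\tf+\s_\Sigma$. Choose $n_j\in\tf$ with $\beta_i(n_j)=\delta_{ij}$, and a complement $\cf$ to $\z_\Sigma$ in $\Sigma^\perp$. Then
\begin{equation}\label{decomp}
\lf=\lf_1\oplus\dots\oplus\lf_r\oplus\cf,\qquad\lf_i=\langle n_i,h_i,e_i^+,e_i^-\rangle\cong\gl(1|1).
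\end{equation}

\subsection{Trivial source modules}
Consider finite-dimensional $\lf_i$-modules that are semisimple over the even part. In this category projective and injective modules coincide. An indecomposable projective is of one of two kinds. Either it has dimension $(1|1)$ and $h_i$ acts by a nonzero scalar, or $h_i$ acts by zero and the module is free of rank one over $\Lambda(e_i^+,e_i^-)$.

\begin{definition}
A $K$-module $M$ has \emph{trivial source} if, for some decomposition \eqref{decomp}, its restriction to $\lf$ is a direct sum of modules $M_1\boxtimes\dots\boxtimes M_r\boxtimes\chi$. Here $\chi$ is a one-dimensional $\cf$-module, and each $M_i$ is either trivial or an indecomposable projective $\lf_i$-module.
\end{definition}

For a fixed decomposition \eqref{decomp}, the finite-dimensional trivial source modules are closed under sums, summands, duals and tensor products. This follows from the Krull--Schmidt theorem and the fact that projectives form a tensor ideal. We write
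\[
M|_\lf=\bigoplus_{I\subset\Sigma}M[I],
\]
where $M[I]$ collects the summands in which $M_i$ is trivial exactly for $i\in I$.

For any iso-set $S$, let $M_S$ be the image of $M^{\s_S}$ in $M/\s_SM$. It is a $\kk^S$-module, since $\s_S$ is an ideal in $\kk^S$. For example $\kk_S=\kk^{\s_S}/\z_S$.

\begin{lemma}\label{reduction}
Let $M$ have trivial source and let $S\subset\Sigma$.
\begin{enumerate}
\item The natural map $\bigoplus_{I\supset S}M[I]\to M_S$ is an isomorphism, and $M_S^{\kk_S}=M_S^{\kk^S}$.
\item Let $x\in\ef_S$ have all its coordinates nonzero. Then $M_S$ is naturally isomorphic to the Duflo--Serganova reduction $DS_xM$, the homology of $x$ on $M^{x^2}$.
\item If $M$ is finite-dimensional, then $P(M)$ has trivial source and $P(M)_S=P(M_S)$. The map $P(M)^{\s_S}\to P(M_S)$ is induced by restriction to $M^{\s_S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\s_S$ kills $M[I]$ for $I\supset S$. Any other summand has a projective factor $M_i$ with $i\in S$. In such a factor, a vector killed by $e_i^\pm$ lies in $e_i^+e_i^-M_i$. This gives the isomorphism in (1). The equality of invariants holds because $\kk^S=\kk^{\s_S}+\sum_{i\in S}\lf_i$, and these $\lf_i$ act by zero on $M_S$.

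A projective factor $M_i$ also carries an odd operator whose anticommutator with $x_i$ is $1$. This operator commutes with $x^2$ and anticommutes with $x_j$ for $j\ne i$, which gives (2).

For (3), write $M=M'\oplus M''$ with $M'=\bigoplus_{I\supset S}M[I]$. Every indecomposable summand of $P(M')\otimes P^{>0}(M'')$ has a projective factor with index in $S$, so $P(M)_S=P(M')$. Finally, elements of $\s_SP(M)$ vanish on $M^{\s_S}$.
\end{proof}

Let $S\subset S'$. By (1), an element of $M_S^{\kk_S}$ lifts to $M^{\s_{S'}}$. The image of the lift in $M_{S'}$ does not depend on its choice. This defines a canonical map
\[
\ds:M_S^{\kk_S}\to M_{S'}^{\kk_{S'}}.
\]
For $S'\subset\Sigma$ it is the projection to the summands with $I\supset S'$. Let $J_S(M)$ be the common kernel of these maps over all $S'\supsetneq S$. For $S\subset\Sigma$ we have $J_S(M)\subset M[S]^\lf$.

We define $\I(M)$ by \eqref{families}, with $M_S^{\kk_S}$ in place of $P(\p_S)^{\kk_S}$. The action of $W$ makes sense because $T$ acts trivially on $M_S^{\kk_S}$.

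\begin{proposition}\label{pairs}
Let $(\g,\kk)$ be a symmetric pair as in the introduction. Then $K$ satisfies the assumptions of this section, and the $K$-modules $\g$, $\p$ and $P(\p)$ have trivial source.
\end{proposition}

\begin{proof}
We use the classification of involutions, \cite{Sg} and \cite[Sec.~5]{Sh}, which is recalled in the appendix. The first assertion is visible there. For the second it suffices to treat the module $\g$, and the diagonal pair is covered by allowing $\kk=\g$. For $m\ne n$ the central summand of $\gl(m|n)=\fsl(m|n)\oplus\C$ affects neither assertion.

Suppose that $\g$ is $\gl(V)$ or $\osp(V)$. Then $\kk$ is a sum of algebras of type $\gl$ and $\osp$, and $V$ is a sum of their natural modules and duals of these. In each summand of $\kk$ take $\beta_i=\eps_i-\delta_i$, and let $n_i$ be the basis vector dual to $\eps_i$. Then $V|_\lf$ is a sum of one-dimensional modules killed by all the $\lf_i$, and of $(1|1)$-dimensional modules that are projective for one $\lf_i$ and killed by the others. So $V$ has trivial source, and so does the summand $\g$ of $V\otimes V^*$.

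In the remaining cases $\g$ is exceptional and $\theta$ is inner. Hence $\tf$ is a Cartan subalgebra of $\g$ and $r\le1$. For $r=0$ there is nothing to prove. For $r=1$, the sum of the nonzero eigenspaces of $h_1$ in $\g$ is projective over $\lf_1$. The roots of $\g$ orthogonal to $\beta_1$, other than $\pm\beta_1$, form a root system of type $\emptyset$, $A_2$ or $A_1$, whose span does not contain $\beta_1$. Choose $n_1$ in the kernel of these roots. Then the zero eigenspace of $h_1$ is the sum of a trivial $\lf_1$-module and of $\lf_1$ itself, which is projective.
\end{proof}

\subsection{The cochain complex}
Let $C^n(K,M)$ be the space of $K_0$-equivariant polynomial maps $f:\kk_{\bar1}\to M$ that are homogeneous of degree $n$. Here $\kk_{\bar1}$ is treated as an ordinary vector space. With the differential
\[
(df)(Q)=Q\cdot f(Q),\qquad Q\in\kk_{\bar1},
\]
this is the standard complex for $H^\bullet(\kk,\kk_{\bar0};M)=\Ext_K^\bullet(\C,M)$; see \cite{BKN}. It is a complex of modules over $R=C^\bullet(K,\C)=H^\bullet(K,\C)$. If $M$ is a $K$-algebra, the product in cohomology is induced by the pointwise product.

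We write $Q^2=\frac12[Q,Q]$. Let $A=P(\kk_{\bar0})^{K_0}=P(\tf)^W$. The map $Q\mapsto Q^2$ gives a homomorphism $A\to R$.

\section{The image of the derived restriction map}

We first compute the cohomology of $L$. For $Q=\sum(t_i^+e_i^++t_i^-e_i^-)$ we have $Q^2=\sum u_ih_i$, where $u_i=t_i^+t_i^-$. Hence
\[
C^\bullet(L,\C)=\C[u_1,\dots,u_r]=P(\z_\Sigma).
\]
The composite $A\to R\to P(\z_\Sigma)$ is restriction from $\tf$. So $P(\z_\Sigma)$ is finite over $R$.

An element $\varphi\otimes v$ of $P(\z_\Sigma)\otimes M^\lf$ defines a cocycle $Q\mapsto\varphi(Q^2)v$ for $L$. We call sums of such cocycles \emph{standard}.

\begin{lemma}\label{cohL}
Let $M$ have trivial source. Every class in $H^\bullet(L,M)$ has a standard representative, and this gives an isomorphism of $P(\z_\Sigma)$-modules
\begin{equation}\label{HL}
H^\bullet(L,M)\cong\bigoplus_{I\subset\Sigma}P(\z_I)\otimes M[I]^\lf.
\end{equation}
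Moreover there is a $P(\z_\Sigma)$-linear quasi-isomorphism $C^\bullet(L,M)\to H^\bullet(L,M)$.
\end{lemma}

\begin{proof}
For $M_1\boxtimes\dots\boxtimes M_r\boxtimes\chi$ the complex is zero unless $\cf$ acts trivially. In that case it is the tensor product of the complexes for the $\lf_i$-modules $M_i$. If $M_i$ is trivial, its complex is $\C[u_i]$ with zero differential. If $M_i$ is projective, hence injective, its cohomology is $M_i^{\lf_i}$ in degree zero. Projecting onto degree zero and then onto $M_i^{\lf_i}$ gives a $\C[u_i]$-linear quasi-isomorphism.
\end{proof}

For a cocycle $f$ and an iso-set $S$ we want to define $\rho_S(f)$ by
\begin{equation}\label{rho}
\rho_S(f)(Q^2)=f(Q)\bmod\s_SM,\qquad Q\in(\s_S)_{\bar1}.
\end{equation}

\begin{proposition}\label{image}
Let $M$ have trivial source. Formula \eqref{rho} defines an $R$-linear map $\rho=(\rho_S):H^\bullet(K,M)\to\I(M)$. It is multiplicative if $M$ is a $K$-algebra.
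\end{proposition}

\begin{proof}
The right side of \eqref{rho} is equivariant for the normalizer of $T$. So we may assume $S\subset\Sigma$, and the $W$-equivariance will be automatic. The right side vanishes on coboundaries of $L$. It therefore depends only on the image $(\phi_I)$ of $f$ in \eqref{HL}. Evaluating on a standard representative gives
\begin{equation}\label{triangular}
\rho_S(f)=\sum_{I\supset S}\phi_I|_{\z_S}\in P(\z_S)\otimes M_S .
\end{equation}
So $\rho_S(f)$ is well defined. Standard cocycles are closed under products, which gives linearity and multiplicativity.

We check $\kk_S$-invariance. Let $v\in\kk^{\s_S}$ and $Q\in(\s_S)_{\bar1}$. If $v$ is even, then $vf(Q)=0$, because $f$ is equivariant and $[v,Q]=0$. If $v$ is odd, we differentiate the identity $(Q+tv)f(Q+tv)=0$ at $t=0$. This gives
\[
vf(Q)=-Q\,(\partial_vf)(Q)\in\s_SM .
\]
Finally, the last condition in \eqref{families} follows from \eqref{triangular}.
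\end{proof}

\begin{remark}\label{embed}
Formula \eqref{triangular} defines $\rho_S$ on all of $H^\bullet(L,M)$ for $S\subset\Sigma$, and $\phi_I$ is recovered as the $M[I]$-component of $\rho_I$. Conversely, let $(f_S)\in\I(M)$ and let $\phi_I$ be the $M[I]$-component of $f_I$. The last condition in \eqref{families} gives $f_S=\sum_{I\supset S}\phi_I|_{\z_S}$. Thus $\I(M)$ embeds in $H^\bullet(L,M)$, and under this embedding $\rho$ becomes restriction from $K$ to $L$.
\end{remark}

\section{Injectivity of the derived restriction map}

We use the following theorem, proved in \cite[Thm.~1.1]{SS} for $\gl(m|n)$ and in defect one, and in \cite{SV} in general.

\begin{theorem}[Serganova--Sherman, Serganova--Vaintrob]\label{splitting}
The constants form a direct summand of the $K$-module $\C[K/L]$.
\end{theorem}

In the references $\kk$ is Kac--Moody, and the statement is made for the defect subgroup, which is generated by $\s_\Sigma$. It implies the form above because $L$ contains the defect subgroup, and because $K/L$ is not changed by even central summands of $\kk$.

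\begin{proposition}\label{injective}
For every $K$-module $M$, the restriction $H^\bullet(K,M)\to H^\bullet(L,M)$ has a graded $R$-linear left inverse $\tau$. If $M$ has trivial source, then $\rho$ is injective and $H^{\rm odd}(K,M)=0$.
\end{proposition}

\begin{proof}
Restriction factors into maps of complexes of $R$-modules
\begin{equation}\label{shapiro}
C^\bullet(K,M)\to C^\bullet(K,M\otimes\C[K/L])\to C^\bullet(L,M).
\end{equation}
The first map is a split injection by Theorem \ref{splitting}. The second is a quasi-isomorphism by Shapiro's lemma, since $K/L$ is affine \cite[Sec.~2]{SS}. The last assertion follows from Lemma \ref{cohL} and Remark \ref{embed}.
\end{proof}

\begin{lemma}\label{lift}
If $M$ has trivial source and $S\subset\Sigma$, then $M^{\kk^S}\to M_S^{\kk_S}$ is surjective.
\end{lemma}

\begin{proof}
Consider the exact sequence of $K^S$-modules $0\to M'\to M^{\s_S}\to M_S\to0$. It splits over $L$ by Lemma \ref{reduction}. So the connecting map $M_S^{\kk^S}\to H^1(K^S,M')$ becomes zero in $H^1(L,M')$. By (R2) and Proposition \ref{injective}, the map $H^1(K^S,M')\to H^1(L,M')$ is injective. Hence the connecting map is zero.
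\end{proof}

\section{Surjectivity of the derived restriction map}

\begin{theorem}\label{main}
Let $M$ be a $K$-module with trivial source. Then $\rho:H^\bullet(K,M)\to\I(M)$ is an isomorphism. As a graded $R$-module,
\[
H^\bullet(K,M)\cong\bigoplus_S\big(P(\z_S)\otimes J_S(M)\big)^{W_S},
\]
where $S$ runs over representatives of the $W$-orbits of iso-sets.
\end{theorem}

We prove this for $M$ finite-dimensional, and hence for direct sums of such modules. Only these sums are used below, and we understand the theorem in this sense. The idea is that $\tau$ reduces surjectivity to a local statement at a general point of each $\ef_S$, where cocycles can be written down on a slice.

\subsection{The filtration by dimension}
Put $H=H^\bullet(K,M)$ and $H_L=H^\bullet(L,M)$. By Remark \ref{embed} we have finitely generated $R$-modules
\[
H\subset\I(M)\subset H_L .
\]
The group $W_\Sigma$ acts $R$-linearly on $H_L$ and fixes $H$ pointwise.

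Let $H_L^{\le k}$ be the sum of the terms of \eqref{HL} with $\rk I\le k$. The term indexed by $I$ is free over the domain $P(\z_I)$, which is finite over $R$. Therefore $H_L^{\le k}$ is the set of $v\in H_L$ for which $Rv$ has Krull dimension at most $k$. In particular this filtration is preserved by $\tau$ and by $W_\Sigma$. We give $H$ and $\I(M)$ the induced filtrations. Then $\gr_kH$ is a direct summand of
\[
\gr_kH_L=\bigoplus_{S\subset\Sigma,\ \rk S=k}P(\z_S)\otimes M[S]^\lf .
\]
This identification is given by the maps $\rho_S$, so it is compatible with $W_\Sigma$. Put
\[
E_k=\Big(\bigoplus_{S\subset\Sigma,\ \rk S=k}P(\z_S)\otimes J_S(M)\Big)^{W_\Sigma}.
\]
If $(f_S)\in\I(M)$ lies in $H_L^{\le k}$, then $f_{S'}=0$ for all iso-sets of rank greater than $k$. Hence $f_S\in P(\z_S)\otimes J_S(M)$ when $\rk S=k$. This shows that
\begin{equation}\label{chain}
\gr_kH\subset\gr_k\I(M)\subset E_k\subset\gr_kH_L .
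\end{equation}

\subsection{A local computation}
Fix $S\subset\Sigma$ of rank $k$. Choose $x\in\ef_S$ with nonzero coordinates such that the centralizer of $z=x^2$ in $\kk$ is $\kk^S$. Let $y\in\operatorname{Spec}R$ be the image of $x$. We write $(-)^\wedge$ for completion at $y$.

We recall Luna's slice theorem \cite{Lu} in the form we need. Let a reductive group $G_0$ act linearly on $V$. Let $x\in V$ have closed orbit and stabilizer $Z$, and let $\N\ni x$ be a $Z$-stable linear complement to the tangent space of the orbit. Then $\N/\!/Z\to V/\!/G_0$ is \'etale at the image of $x$, and near this point $G_0\times_Z\N\to V$ is its base change. Consequently restriction, from $G_0$-equivariant polynomial maps $V\to M$ to $Z$-equivariant polynomial maps $\N\to M$, becomes an isomorphism after completion at the images of $x$ in the two quotients.

\begin{lemma}\label{slice}
Let $\N$ be the sum of $\ef_S$ and of the odd root spaces $\kk_\gamma$ with $\gamma\notin S$ orthogonal to $S$. Then the slice theorem applies to $(K_0,\kk_{\bar1},x,\N)$ and to $(T,\lf_{\bar1},x,\N\cap\lf)$. The stabilizer $Z$ of $x$ in $K_0$ lies in $K_0^S$ and acts trivially on $\ef_S$.
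\end{lemma}

\begin{proof}
The centralizer of the semisimple element $z$ in $K_0$ is connected, so it is $K_0^S$. It contains $Z$. By (R1), $K^S_0$ acts on each $e_i^\pm$, $i\in S$, by mutually inverse characters, and it preserves the sum of the other odd root spaces of $\kk^S$. Hence $Z$ fixes $\ef_S$ pointwise and preserves $\N$. Also $K_0^Sx=Tx$ is a product of hyperbolas, so it is closed.

The orbit $K_0z$ is closed. Its preimage under $Q\mapsto Q^2$ is a homogeneous bundle over $K_0/K_0^S$, and $K_0x$ meets the fiber over $z$ in $K_0^Sx$. So $K_0x$ is closed.

We have $\kk=\kk^S\oplus[z,\kk]$, and $(\operatorname{ad}x)^2=\operatorname{ad}z$ is invertible on the second summand. By (R1) it follows that
\[
[\kk_{\bar0},x]=[z,\kk_{\bar1}]\oplus[\tf,x],\qquad[\tf,x]=\langle e_i^+-e_i^-:i\in S\rangle .
\]
Thus $\N$ and $\N\cap\lf$ are complements as required.
\end{proof}

\begin{proposition}\label{local}
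We have $(\gr_kH)^\wedge=E_k^\wedge$.
\end{proposition}

\begin{proof}
We first find the points of $\z_\Sigma$ lying over $y$. If $z'$ is such a point, then elements of $A$ take equal values at $z$ and $z'$. So $z'=wz$ for some $w\in W$. The roots in $\Sigma$ vanish on $z'$, so they are orthogonal to $wS$. By (R1) and the maximality of $\Sigma$ we get $wS\subset\Sigma$. By \eqref{fusion} we may take $w\in W_\Sigma$. Thus the points over $y$ form the orbit $W_\Sigma z$.

It follows that $H_L^\wedge$ is the direct sum of the completions of the $P(\z_\Sigma)$-module $H_L$ at the points of $W_\Sigma z$. In particular a $W_\Sigma$-invariant element of $H_L^\wedge$ is determined by its component at $z$. Each point of $W_\Sigma z$ has exactly $k$ nonzero coordinates. So $(H_L^{\le k-1})^\wedge=0$, and
\[
(\gr_kH_L)^\wedge=(H_L^{\le k})^\wedge\subset H_L^\wedge .
\]
Let $\phi\in E_k$. We may now regard $\phi$ as an invariant element of $H_L^\wedge$. Its component at $z$ is given by its term $\phi_S\in P(\z_S)\otimes J_S(M)$.

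By Lemma \ref{lift} we can lift $\phi_S$ to some $\tilde\phi\in P(\z_S)\otimes M^{\kk^S}$. Let $Q_S$ denote the $\ef_S$-component of $Q\in\N$, and define
\[
c:\N\to M,\qquad c(Q)=\tilde\phi(Q_S^2).
\]
This map is $Z$-equivariant, because $Z\subset K_0^S$ fixes both $Q_S$ and the values of $\tilde\phi$. It satisfies $Qc(Q)=0$, because $\N\subset\kk^S$. By Lemma \ref{slice}, $c$ is the restriction of a unique element $g\in C^\bullet(K,M)^\wedge$. Since $dg$ restricts to zero, $g$ is a cocycle. It defines a class $[g]\in H^\wedge$.

To find the component of $[g]$ at $z$, we restrict $g$ to $\lf_{\bar1}$ and apply the slice theorem for $T$. On the slice $\N\cap\lf$, the map $c$ agrees with the standard cocycle given by $\tilde\phi$, viewed as a polynomial in the $u_i$ with $i\in S$. Consider the class of this standard cocycle in \eqref{HL}. Its terms with $I\not\supset S$ vanish after completion at $z$, since $z\notin\z_I$. Its terms with $I\supsetneq S$ are zero, and its term with $I=S$ is $\phi_S$, because $\tilde\phi$ lifts $\phi_S$.

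So the invariant elements $[g]$ and $\phi$ have the same component at $z$, and they are equal. Hence $\phi\in H^\wedge\cap(H_L^{\le k})^\wedge=(\gr_kH)^\wedge$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\gr_kH$ is a direct summand of $\gr_kH_L$, the quotient $E_k/\gr_kH$ is isomorphic to a submodule of $\gr_kH_L$. Suppose it contains an element $v\ne0$, and choose $S$ for which the $S$-component of $v$ is nonzero. Every element of $R$ that kills $v$ vanishes on $\z_S$. So $v$ survives in the completion at the point $y$ chosen above for $S$. This contradicts Proposition \ref{local}. Therefore $\gr_kH=E_k$ for all $k$, and \eqref{chain} gives $H=\I(M)$.

The decomposition \eqref{HL} gives an $R$-linear section $\gr_kH_L\to H_L^{\le k}$. Restricting it to $\gr_kH$ and composing with $\tau$ gives a section of $H^{\le k}\to\gr_kH$. Hence $H\cong\bigoplus_kE_k$. This is the stated sum, by \eqref{fusion} and because $W^S$ acts trivially on $P(\z_S)\otimes J_S(M)$.
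\end{proof}

\subsection{Symmetric superspaces}
\begin{proof}[Proof of Theorem A]
By Proposition \ref{pairs}, Theorem \ref{main} applies to $P(\p)=\bigoplus_qP^q(\p)$. By Lemma \ref{reduction} we have $P(\p)_S=P(\p_S)$, and $\rho$ is multiplicative by Proposition \ref{image}.
\end{proof}

Let $\X=U(\g)/U(\g)\kk$. The algebra of invariant differential operators is $D(\g,\kk)=\X^\kk=\operatorname{End}_\g(\X)^{\rm op}$. Its derived version is
\[
D^\bullet(\g,\kk)=\Ext^\bullet_{(\g,\kk_{\bar0})}(\X,\X)^{\rm op}\cong H^\bullet(K,\X).
\]

\begin{proposition}\label{operators}
Theorem A holds with $D^\bullet(\g,\kk)$ in place of $H^\bullet(K,P(\p))$ and $D(\g_S,\kk_S)$ in place of $P(\p_S)^{\kk_S}$, the algebras being graded by cohomological degree only.
\end{proposition}

\begin{proof}
Symmetrization identifies the $K$-module $\X$ with the symmetric algebra of $\p$. So Theorem \ref{main} applies to $\X$, and $\X_S=U(\g_S)/U(\g_S)\kk_S$. It remains to prove that $\rho_S$ is multiplicative for $S\subset\Sigma$.

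Represent a class by a cocycle $F$ of $(\g,\kk_{\bar0})$ with values in $\operatorname{End}_\C\X$. The Yoneda product is induced by composition, and the corresponding cocycle in $C^\bullet(K,\X)$ is $Q\mapsto F(Q)1$. Let $x\in\ef_S$ have nonzero coordinates. Then $F(x)$ supercommutes with $x$, so it acts on $DS_x\X=\X_S$.

For $v\in\g^{\s_S}$, Cartan's formula shows that $[v,F(x)]$ is a multiple of $[x,(\iota_vF)(x)]$, where $(\iota_vF)(x)$ commutes with $x^2$. Thus $F(x)$ acts on $\X_S$ as a $\g_S$-endomorphism. It is the one sending $1$ to $\rho_S(F)(x^2)$. This construction respects composition, and the points $x^2$ are dense in $\z_S$.
\end{proof}

\section{The diagonal case}

From now on $\kk=\g$ is in \eqref{list}, and we write $G$ and $\h$ for $K$ and $\tf$.

\begin{lemma}\label{hodge}
There is a multiplicative filtration $\Phi_0\subset\Phi_1\subset\cdots$ of $P(\h)^W$ by graded subspaces, with an algebra isomorphism $\gr_\Phi P(\h)^W\cong H^\bullet(G,P(\g))$. It takes the degree $p+q$ part of $\Phi_p/\Phi_{p-1}$ to $H^{2p}(G,P^q(\g))$, and $\Phi_0$ is the restriction of $P(\g)^\g$ to $\h$. The same holds for $L$ and $P(\h)$, compatibly with restriction from $\g$ to $\lf$.
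\end{lemma}

\begin{proof}
Put $\Omega^{p,q}=C^p(G,P^q(\g))$. Then $\Omega$ is the algebra of $G_0$-invariant polynomials in three groups of variables: commuting coordinates $Q$ on $\g_{\bar1}$, commuting coordinates $X$ on $\g_{\bar0}$, and anticommuting coordinates $\psi$ on $\g_{\bar1}$. The variables $X$ and $\psi$ generate $P(\g)$. The differential is the odd derivation with
\[
dQ=0,\qquad d\psi=\epsilon[X,Q],\qquad dX=\epsilon'[Q,\psi],
\]
where the signs $\epsilon,\epsilon'$ depend on conventions.

Let $\partial$ be the odd derivation with $\partial Q=\psi$ and $\partial X=\partial\psi=0$. The derivation $d\partial+\partial d$ sends $Q$ to $\epsilon[X,Q]$ and $\psi$ to $\epsilon[X,\psi]$. It kills $X$, because the bracket on $\g_{\bar1}$ is symmetric and the coordinates $\psi$ anticommute. Up to sign it is therefore the infinitesimal action of $X$, and so it vanishes on $\Omega$. Thus $\Omega$ is a double complex, with $\Omega^{p,q}$ in total degree $p+2q$. It is finite-dimensional in each total degree.

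The map $\partial$ is the de Rham differential of the vector space $\g_{\bar1}$. By the Poincar\'e lemma, setting $Q=\psi=0$ identifies the total cohomology with $P(\g_{\bar0})^{G_0}=P(\h)^W$.

The filtration by $q$ gives a multiplicative spectral sequence starting from $H^p(G,P^q(\g))$. By Propositions \ref{pairs} and \ref{injective} these groups lie in even total degree, so the spectral sequence degenerates. We take $\Phi$ to be the resulting filtration of the total cohomology. The construction is functorial for $\lf\subset\g$, and the $L$-module $P(\lf)$ has trivial source.
\end{proof}

\begin{example}\label{gl11}
Let $\g=\gl(1|1)$, and write elements of $\h$ as $an_1+bh_1$. Here $\g_\Sigma=0$. By Theorem A, for $p>0$ the space $H^{2p}(G,P^q(\g))$ is zero if $q>0$ and is one-dimensional if $q=0$. So in each degree $N>0$, the spaces $\Phi_0=\dots=\Phi_{N-1}$ have codimension one in $\Phi_N=P^N(\h)$.

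An invariant polynomial has the form $f_0+f_1\psi^+\psi^-$, where $\partial f_0/\partial b=\pm af_1$. If it is homogeneous of positive degree, then $a$ divides $f_0$. Comparing codimensions, we see that $\Phi_p$ is spanned by $a\,\C[a,b]$ and $1,b,\dots,b^p$.
\end{example}

\begin{proof}[Proof of Theorem B]
We must show that $\Phi_p=F_p$. Write elements of $\h$ as $\sum(a_in_i+b_ih_i)+c$ with $c\in\cf$. The double complex for $\lf$ is the tensor product of those for the $\lf_i$ with $P(\cf)$. By Example \ref{gl11}, $\Phi_pP(\h)$ is spanned by the monomials with the following property: the total degree in those $b_i$ for which $a_i$ does not occur is at most $p$. Equivalently, $\Phi_pP(\h)$ is defined by the conditions \eqref{filtration} for $S\subset\Sigma$. Hence
\[
F_p=P(\h)^W\cap\Phi_pP(\h).
\]

We claim that $H^\bullet(G,P(\g))\to H^\bullet(L,P(\lf))$ is injective. Let $f$ be in the kernel and let $S\subset\Sigma$. By the naturality of \eqref{rho}, the element $\rho_S(f)\in P(\z_S)\otimes P(\g_S)^{\g_S}$ restricts to zero on $\lf_S$. But $\lf_S$ contains a Cartan subalgebra of $\g_S$, and an invariant polynomial is determined by its restriction to a Cartan subalgebra \cite[Sec.~4]{RSS}. So $\rho(f)=0$, and $f=0$ by Proposition \ref{injective}.

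By Lemma \ref{hodge}, the claim says that the inclusion $P(\h)^W\subset P(\h)$ is injective on $\gr_\Phi$. Therefore $\Phi_pP(\h)^W=P(\h)^W\cap\Phi_pP(\h)=F_p$.
\end{proof}

\begin{example}
For $\g=D(2,1,a)$ the space $P^2(\h)^W$ has dimension three. Its three graded pieces are spanned by the invariant form in $H^0(G,P^2(\g))$, the class in $H^2(G,\g)$ that varies $a$, and the generator of $H^4(G,\C)$.
\end{example}

\section{Hochschild cohomology and deformations}

\subsection{From relative to absolute cohomology}
Let $c_1,\dots,c_\ell$ be homogeneous generators of $A=P(\h)^W$, of degrees $\nu_1,\dots,\nu_\ell$. For a complex $C$ of $A$-modules, let $\operatorname{Kos}(C)=C\otimes\Lambda(\eta_1,\dots,\eta_\ell)$ be the Koszul complex, with $\deg\eta_j=2\nu_j-1$ and $d\eta_j=c_j$.

The theorem of Chevalley and Koszul \cite[Sec.~5]{AM} concerns a differential module over the Weil algebra of a reductive Lie algebra. It states that the invariant subcomplex is quasi-isomorphic to $\operatorname{Kos}$ of the basic subcomplex. We apply it to $\g_{\bar0}$ and to the Chevalley--Eilenberg complex of $\g$ with coefficients in a $G$-module $M$. The Weil algebra acts through the connection $\g\to\g_{\bar0}$, whose curvature is $\pm Q^2$. The basic subcomplex is $C^\bullet(G,M)$, and $\g_{\bar0}$ acts semisimply. Therefore
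\begin{equation}\label{koszul}
H^\bullet(\g,M)\cong H^\bullet\big(\operatorname{Kos}(C^\bullet(G,M))\big).
\end{equation}

\begin{proposition}\label{absolute}
If $M$ is a finite-dimensional $G$-module with trivial source, then
\[
H^\bullet(\g,M)\cong\bigoplus_k\Lambda_k\otimes\big(\cH_k\otimes J_k(M)\big)^{W_k}.
\]
\end{proposition}

\begin{proof}
Filtering $\operatorname{Kos}(C)$ by the number of the $\eta_j$ gives a natural spectral sequence with second page $\operatorname{Tor}^A(H(C),\C)$. It degenerates there if $C$ has zero differential. By Lemma \ref{cohL} it degenerates for $C^\bullet(L,M)$. By \eqref{shapiro} the spectral sequence for $C^\bullet(G,M)$ is a direct summand of the latter, so it degenerates too. Thus
\[
H^\bullet(\g,M)\cong\operatorname{Tor}^A(H^\bullet(G,M),\C).
\]

Put $B_k=P(\z_k)^{\Gamma_k}$. Since $\Gamma_k$ is a reflection group, $P(\z_k)\cong B_k\otimes\cH_k$ equivariantly. Theorem \ref{main} then gives an isomorphism of $A$-modules
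\[
H^\bullet(G,M)\cong\bigoplus_kB_k\otimes(\cH_k\otimes J_k(M))^{W_k}.
\]
The map $A\to B_k$ is a surjection of graded polynomial algebras (see Section \ref{table}). So we may choose the $c_j$ in such a way that some of them map to free generators of $B_k$ and the rest map to zero. Hence $\operatorname{Tor}^A(B_k,\C)=\Lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Symmetrization and the invariant form identify the adjoint module $U(\g)$ with $\bigoplus_qP^q(\g)$. By the case $p=0$ of Theorem B, or by Chevalley's theorem if $\g_k$ is even, $P(\g_k)^{\g_k}$ is the algebra of supersymmetric polynomials on $\h_k$. The map $\ds$ for an isotropic root $\beta$ of $\g_k$ is induced by restriction to $\ker\beta$. So $J_k(P(\g))$ consists of the polynomials that are divisible by $\pi_k$ and invariant under the Weyl group of $\g_k$. This Weyl group is a subgroup of $W_k$ acting trivially on $\z_k$. Now apply Proposition \ref{absolute}.
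\end{proof}

\subsection{The second cohomology}\label{second}
Let $\g$ be simple. Then $\Lambda_k$ has at most one generator of degree one, so $\Lambda_k^2=0$. The part of $\cH_k$ of degree two is $V_k=\z_k^*/(\z_k^*)^{\Gamma_k}$. Hence
\[
HH^2(U(\g))\cong\bigoplus_{k\ge1}\big(V_k\otimes\pi_kP(\h_k)\big)^{W_k}.
\]
Let $W_k'\subset W_k$ be the subgroup acting trivially on $\h_k$. The $k$-th term vanishes if $W_k'$ fixes no nonzero vector of $V_k$. In the classical cases we take $\beta_i=\eps_i-\delta_i$.

\smallskip\noindent\emph{Case $\g=\fsl(m|n)$ or $\osp(2m+1|2n)$.}
The simultaneous permutations, respectively signed permutations, of $\eps_1,\dots,\eps_k$ and $\delta_1,\dots,\delta_k$ lie in $W_k'$. They map onto $\Gamma_k$. So $HH^2(U(\g))=0$.

\smallskip\noindent\emph{Case $\g=\osp(2m|2n)$.}
Now $W_k'$ contains the simultaneous signed permutations with an even number of sign changes. These fix no nonzero vector of $\z_k^*$ when $k\ge2$. For $k=m=1$ we have $V_1=0$. So $HH^2(U(\g))=0$ if $m=1$.

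Let $m\ge2$. Then $W_1$ acts on $\h_1$ by all signed permutations of $\eps_2,\dots,\eps_m$ and of $\delta_2,\dots,\delta_n$. It acts on the line $V_1$ by the product of the signs attached to $\eps_2,\dots,\eps_m$. Therefore
\[
HH^2(U(\g))\cong\eps_2\cdots\eps_m\prod_{i,j\ge2}(\eps_i^2-\delta_j^2)\cdot\C[\eps_2^2,\dots,\eps_m^2,\delta_2^2,\dots,\delta_n^2]^{S_{m-1}\times S_{n-1}}.
\]

\smallskip\noindent\emph{Case $\g=D(2,1,a)$, $F_4$ or $G_3$.}
Here $\g_1$ is $\C$, $\fsl_3$ or $\fsl_2$ respectively, and $\pi_1=1$. The group $W_1$ is generated by the Weyl group of $\g_1$ and by $-1\in W$. So $HH^2(U(\g))$ is the space of invariant polynomials of odd degree on $\g_1$. Writing $p_j$ for the basic invariant of degree $j$, we obtain $p_1\C[p_1^2]$, $p_3\C[p_2,p_3^2]$ and $0$ respectively.

\subsection{Absence of obstructions}
\begin{proof}[Proof of Theorem D]
It remains to construct the deformations when $\g$ is $\osp(2m|2n)$ with $m\ge2$, $D(2,1,a)$ or $F_4$. Put $U=U(\g)$ and $U_0=U(\g_{\bar0})$. Consider the subcomplex
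\[
\mathcal C^j=\Hom_{U_0\text{-}U_0}(U\otimes_{U_0}\dots\otimes_{U_0}U,\,U)\qquad(j\text{ factors})
\]
of the Hochschild complex of the superalgebra $U$. It is closed under substituting one cochain into another.

Let $Y=U\otimes_{U_0}\C$, which is a projective $G$-module. The tensor identity identifies the bimodule $U\otimes_{U_0}\dots\otimes_{U_0}U$, with $j+2$ factors, with $Y^{\otimes(j+1)}\otimes U$. Hence $\mathcal C^j=\Hom_\g(Y^{\otimes(j+1)},U)$, for the adjoint action on $U$. The bar differential becomes the alternating sum of the counits $Y\to\C$, and $Y^{\otimes(\bullet+1)}$ is a projective resolution of the $G$-module $\C$. So $H^\bullet(\mathcal C)=H^\bullet(G,U)$, and the inclusion of $\mathcal C$ induces the natural map to $H^\bullet(\g,U)$.

In our cases $\g_{\bar0}$ is semisimple, so all $\eta_j$ have degree at least three. By \eqref{koszul}, the map $H^2(\mathcal C)\to HH^2(U)$ is an isomorphism. These classes have even parity, since $\rho$ embeds them in purely even spaces.

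Given a class, choose an even representative $\mu_1\in\mathcal C^2$, and let $\mu_0$ be the product of $U$. Suppose that $\mu_0+\hbar\mu_1+\dots+\hbar^j\mu_j$ is associative modulo $\hbar^{j+1}$, with all $\mu_i\in\mathcal C^2$ even. Gerstenhaber's obstruction \cite{Ge} to extending it is an even $3$-cocycle obtained by substituting the $\mu_i$ into each other. So it lies in $\mathcal C^3$. But $H^3(\mathcal C)=H^3(G,U)=0$ by Theorem A. Hence we can find $\mu_{j+1}\in\mathcal C^2$, and induction gives the deformation.
\end{proof}

\begin{remark}
By Section \ref{second}, the least $q$ with $H^2(\g,P^q(\g))\ne0$ is $1$ for $D(2,1,a)$, $3$ for $F_4$, and $(m-1)(2n-1)$ for $\osp(2m|2n)$ with $m\geq 2$. The first of these classes gives the family $D(2,1,a)$ itself. The others give nonlinear analogs of this family.
\end{remark}

\begin{remark}
The algebra $\g=\mathfrak{psl}(n|n)$, $n\ge2$, is omitted from \eqref{list} because Theorem B fails for it: the grading derivation is a nonzero class in $H^1(\g,\g_{\bar0};\g)$. The question of Scheunert and Zhang is immediate in this case, since the central extension $\fsl(n|n)$ gives a nonzero class in the summand $H^2(\g,\C)$ of $H^2(\g,U(\g))$. Together with Theorem D, this answers their question for every simple basic classical Lie superalgebra.
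\end{remark}

\section{Appendix: reductions of symmetric pairs}

\subsection{The pairs and their reductions}
Up to the central summand of $\gl(m|n)$, $m\ne n$, the non-diagonal pairs are $(\g,\g_{\bar0})$ and those in the following table \cite{Sg,Sh}. The last column describes $(\g_S,\kk_S)$ for $S$ of rank one. Reductions of higher rank are obtained by iteration.

\begin{center}
\def\arraystretch{1.2}
\begin{tabular}{c||c|c|c}
Case & $\g$ & $\kk$ & Reduction\\ \hline\hline
1 & $\gl(V)$ & $\osp(V)$ & $V$ loses $(2|2)$\\ \hline
2 & $\gl(V'\oplus V'')$ & $\gl(V')\oplus\gl(V'')$ & $V'$ or $V''$ loses $(1|1)$\\ \hline
3 & $\osp(V'\oplus V'')$ & $\osp(V')\oplus\osp(V'')$ & $V'$ or $V''$ loses $(2|2)$\\ \hline
4 & $\osp(V\oplus V^*)$ & $\gl(V)$ & $V$ loses $(1|1)$\\ \hline
5 & $D(2,1,a)$ & $\osp(2|2)\oplus\C$ & $(\C,\C)$\\ \hline
6 & $F_4$ & $\fsl(1|4)$ & $(\fsl_3,\fsl_3)$\\ \hline
7 & $G_3$ & $\osp(3|2)\oplus\fsl_2$ & $(\fsl_2,\fsl_2)$\\ \hline
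8 & $F_4$ & $\osp(2|4)\oplus\C$ & $(\fsl_3,\gl_2)$\\ \hline
9 & $F_4$ & $D(2,1,2)\oplus\fsl_2$ & $(\fsl_3,\gl_2)$\\ \hline
10 & $G_3$ & $D(2,1,3)$ & $(\fsl_2,\C)$
\end{tabular}
\end{center}

In Cases 5--10 a maximal iso-set $S$ has rank one. The algebra $P(\p_S)^{\kk_S}$ is $\C$ in Cases 5--7, and is generated by the invariant quadratic form in Cases 8--10. So $W_S$ acts trivially on it, and Theorem A gives
\[
H^j(K,P(\p))\cong H^j(K,\C)\otimes P(\p_S)^{\kk_S}\qquad(j>0).
\]

\subsection{The data in Theorem C}\label{table}
For $k=0$ we have $\g_k=\g$, the group $\Gamma_0$ is trivial, and $\Lambda_0=H^\bullet(\g_{\bar0},\C)$. In the table, $1\le k\le\min(m,n)$ in the classical cases and $k=1$ in the exceptional ones.

\begin{center}
\small
\def\arraystretch{1.2}
\begin{tabular}{c||c|c|c}
$\g$ & $\g_k$ & $\Gamma_k$ & Remaining degrees $\nu$\\ \hline\hline
$\gl(m|n)$ & $\gl(m-k|n-k)$ & $S_k$ & $1,\dots,m;\ k+1,\dots,n$\\ \hline
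$\fsl(m|n)$ & $\fsl(m-k|n-k)$ & $S_k$ & $2,\dots,m;\ k+1,\dots,n$\\ \hline
$\osp(2m+1|2n)$ & $\osp(2m+1-2k|2n-2k)$ & $W(B_k)$ & $2,4,\dots,2m;\ 2k+2,2k+4,\dots,2n$\\ \hline
$\osp(2m|2n)$, $k<m$ & $\osp(2m-2k|2n-2k)$ & $W(B_k)$ & $2,4,\dots,2m-2,m;\ 2k+2,2k+4,\dots,2n$\\ \hline
$\osp(2m|2n)$, $k=m$ & $\mathfrak{sp}(2n-2m)$ & $W(D_m)$ & $2,4,\dots,2n$\\ \hline
$D(2,1,a)$ & $\C$ & $\pm1$ & $2,2$\\ \hline
$F_4$ & $\fsl_3$ & $\pm1$ & $2,4,6$\\ \hline
$G_3$ & $\fsl_2$ & $\pm1$ & $2,6$
\end{tabular}
\end{center}

In each case $P(\z_k)^{\Gamma_k}$ is generated by restrictions of elements of $P(\h)^W$. For $\gl$ and $\fsl$ one takes the power sums of the $\delta_j$. For $\osp$ one takes their even power sums, together with $\eps_1\cdots\eps_m$ when $\g=\osp(2m|2n)$ and $k=m$. In the exceptional cases one takes the quadratic invariant of an $\fsl_2$ summand of $\g_{\bar0}$.

\end{document}
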